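\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\def\lan{\langle}
\def\ran{\rangle}
\def\Diff{{\rm Diff}}
\def\Hom{{\rm Hom}}
\def\id{{\rm id}}
\def\Vir{{\rm Vir}}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\s{\sigma}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\CC{{\cal C}}
\def\TT{{\cal T}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{{\bf Local Conformal Nets with $c<1$.\\
A Classification without Modular Invariants}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kawahigashi and Longo that
irreducible local conformal nets with central charge $c<1$ are classified
by the pairs of $A$-$D_{2n}$-$E_{6,8}$ Dynkin diagrams with consecutive
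Coxeter numbers.

Once the problem is reduced to extensions of the Virasoro nets, the only
model-dependent input is the fusion rules. Because the two Coxeter numbers
are coprime, every local extension lies in a single Temperley-Lieb
category. There, existence and uniqueness come down to two equations on a
tree, and locality to the commutation of one charged intertwiner with
itself. Modular invariants, modularity of the braiding, and the
classification of extensions of the $SU(2)$ nets are not used.
\end{abstract}

\section{Introduction}
\label{intro}

A chiral conformal field theory can be described by the von Neumann
algebras of its observables in the intervals of $S^1$. Diffeomorphism
covariance equips such a net with a representation of the Virasoro algebra,
and so with a central charge $c$. Below 1, only the values $c=1-6/m(m+1)$
occur \cite{FQS}. Kawahigashi and Longo \cite{KL} proved that the nets with
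this central charge are classified by the pairs of Dynkin diagrams of type
$A_n$, $D_{2n}$, $E_6$, $E_8$ with Coxeter numbers $m$ and $m+1$. The aim
of this paper is to give a simpler proof of their theorem.

The proof in \cite{KL} first reduces the problem to the local finite-index
extensions of the Virasoro net. We keep this step. The rest of that proof
draws on several substantial results. Complete rationality gives a
non-degenerate braiding \cite{KLM,L}, so that each extension produces a
modular invariant \cite{BEK}. The Cappelli-Itzykson-Zuber classification
\cite{CIZ} then supplies the candidates. Their existence and uniqueness are
imported from the $SU(2)$ nets, where conformal inclusions and, for $E_8$,
vertex operator algebras are used \cite{KO}. Their locality is obtained
from a second use of \cite{CIZ} and a criterion in \cite{BE2}.

Later work gives other proofs of single steps: 2-cohomology vanishing for
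uniqueness \cite{KL2}, mirror extensions for existence \cite{X3}, and a
shorter classification of the $SU(2)$ modular invariants \cite{G}. The
counterpart for vertex operator algebras is proved in \cite{DL}, again from
\cite{CIZ}, and is deduced from \cite{KL} in \cite{CGGH}. Every complete
proof known to us passes through the list of modular invariants.

Our argument runs as follows. The sectors of the Virasoro net are generated
by two sectors $\s$ and $\tau$ of dimensions $2\cos(\pi/k)$ and
$2\cos(\pi/\ell)$, where $k$ is the even and $\ell$ the odd member of
$\{m,m+1\}$. A local extension gives a rooted fusion graph of norm less
than 2 for each of them. We then take three steps.
\begin{enumerate}
\item A vertex common to the two graphs has its normalized dimension in two
cyclotomic fields whose intersection is $\Q$. This forces the extension to
be built from $\s$ alone (Lemma \ref{odd}).
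\item Each rooted Dynkin diagram belongs to exactly one such extension,
local or not, because the conjugate equations for $\s$ have essentially one
solution on a tree (Lemma \ref{tree}).
\item The extension is local if and only if its lowest charged intertwiner
commutes with itself (Lemma \ref{one}). One divisibility condition excludes
$D_{\rm odd}$ and $E_7$, and three signs establish $E_6$ and $E_8$.
\end{enumerate}
These steps, carried out in Section \ref{ext}, replace all the results
listed in the two preceding paragraphs. Section \ref{prelim} states the
general facts on nets and subfactors that we assume. Section \ref{vir}
proves the reduction. As in \cite{KL}, it takes the fusion rules from the
coset construction \cite{GKO,X2}. The main result is Theorem \ref{main}. In
Section \ref{rem} we recover from it the modular invariants and the numbers
of sectors tabulated in \cite{KL}.

Several ideas come from earlier work. Reading an $SU(2)$ extension off a
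Dynkin diagram rooted at its lightest vertex, and excluding $D_{\rm odd}$
and $E_7$ by a statistics phase, is the method of Kirillov and Ostrik
\cite{KO}; see also \cite{Oc}. Step 2 is the argument of Etingof and Ostrik
\cite{EO}, in the unitary form of De Commer and Yamashita \cite{DY},
combined with Ostrik's description of algebras by module categories
\cite{Os}. It produces the Goodman-de la Harpe-Jones subfactors \cite{GHJ}.
Galois arguments are familiar for modular invariants, and the fields
generated by dimensions are studied in \cite{GS}. Braid matrices are used
to test locality in \cite{RST}, and the $E_6$ and $E_8$ planar algebras are
built from one generator in \cite{J,Bi}. What we have not found in the
literature is step 1 as a substitute for \cite{CIZ}, and the intermediate
subfactor argument that settles $E_8$ in step 3.

For background, the reader may consult \cite{GL,Ca} on conformal nets,
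\cite{LR,BKLR} on $Q$-systems, and \cite{KaL} on Temperley-Lieb diagrams.

\section{Preliminaries}
\label{prelim}

The results collected here are general. None of them is particular to
$c<1$.

\subsection{Conformal nets on $S^1$}

A {\it local conformal net} $\B$ is an isotonic, local, diffeomorphism
covariant family of von Neumann algebras $\B(I)$ on a separable Hilbert
space, with positive energy and a cyclic vacuum vector $\Omega$. We always
assume irreducibility, that is, uniqueness of the vacuum. An isomorphism is
a unitary matching the local algebras and the vacuum vectors. If $U$ is the
projective representation of $\Diff(S^1)$, the algebras $U(\Diff(I))''$
form the {\it Virasoro subnet}. It is a copy of the net $\Vir_c$ defined by
the unitary lowest weight module $L(c,0)$. We use the following facts.

\begin{itemize}
\item[{\bf A.}] Each irreducible covariant positive energy representation
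of $\Vir_c$ comes from a unitary module $L(c,h)$. The vacuum representation
of $\B$ restricts to a direct sum of these. Conversely, a local M\"obius
covariant finite-index extension of $\Vir_c$ is diffeomorphism covariant,
with Virasoro subnet $\Vir_c$ \cite[Propositions 2.1, 2.2, 3.7]{Ca}.

\item[{\bf B.}] The representation $U$ is determined by the net and its
vacuum \cite{CW}, \cite[Theorem 6.10]{CKLW}.

\item[{\bf C.}] For a M\"obius covariant subnet $\A\subset\B$, there is a
vacuum preserving conditional expectation $\B(I)\to\A(I)$. Hence $\A=\B$ if
$\Omega$ is cyclic for $\A$. The dual canonical endomorphism of
$\A(I)\subset\B(I)$ is equivalent to the restriction to $\A$ of the vacuum
representation of $\B$ \cite{LR,L}.

\item[{\bf D.}] Covariant DHR endomorphisms of $\A$ of finite dimension,
localized in $I$, have the same intertwiners as their restrictions to
$\A(I)$ \cite[Theorem 2.3]{GL}.

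\item[{\bf E.}] For an irreducible inclusion of infinite factors with a
normal conditional expectation, an irreducible sector of finite dimension
has finite multiplicity in the dual canonical endomorphism
\cite[page 39]{ILP}.
\end{itemize}

\subsection{$Q$-systems and extensions}

Let $N$ be a type III factor, and let $\CC$ be a full unitary fusion
category of endomorphisms of $N$ with a unitary braiding
$\eps(\la,\mu)\in\Hom(\la\mu,\mu\la)$. We write $d$ for the dimension,
$\lan x,y\ran$ for $\dim\Hom(x,y)$, and $x\prec y$ when $x$ is contained
in $y$.

An {\it extension in} $\CC$ is an irreducible finite-index inclusion
$\iota:N\to M$ whose dual canonical endomorphism $\theta=\bar\iota\iota$
lies in $\CC$. We identify two extensions if they are isomorphic by a map
fixing $N$ pointwise. They are then the same as equivalence classes of
irreducible $Q$-systems in $\CC$. The spaces of {\it charged intertwiners}
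\[
H_\la=\Hom(\iota,\iota\la)
=\{\psi\in M\mid \psi n=\la(n)\psi,\ n\in N\}
\]
have dimension $\lan\theta,\la\ran$. We have $M=\bigoplus_\la NH_\la$,
summed over the irreducible sectors, and the projections onto the summands
are normal. The extension is {\it local} if
\begin{equation}\label{loc}
\eps(\la,\mu)\psi\psi'=\psi'\psi,\qquad \psi\in H_\la,\ \psi'\in H_\mu .
\end{equation}
By naturality it is enough to check this for irreducible $\la,\mu$. There
are two standard descriptions of extensions.

\begin{itemize}
\item[{\bf F.}] Let $N=\A(I)$, and let $\CC$ consist of covariant DHR
endomorphisms localized in $I$, with the DHR braiding. Then $\B\mapsto\B(I)$
is a bijection from the local M\"obius covariant finite-index extensions of
$\A$ with $\theta\in\CC$, up to isomorphism fixing $\A$, onto the local
extensions in $\CC$ (\cite[Theorem 4.9]{LR}; see also \cite{L,BKLR}).

\item[{\bf G.}] The morphisms $N\to M$ contained in the $\iota\la$,
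$\la\in\CC$, form a right $\CC$-module $C^*$-category with the
distinguished simple object $\iota$. This gives a bijection from the
extensions in $\CC$ onto the unitary equivalence classes of indecomposable
semisimple module $C^*$-categories with a distinguished simple object
(\cite[Theorem A.1]{NY}, \cite{JP}, after \cite{Os}).
\end{itemize}

The $\alpha$-induced endomorphism $\alpha_\la=\alpha^+_\la$ of $M$ extends
$\la$ by $\alpha_\la(\psi')=\eps(\la,\mu)^*\psi'$ for $\psi'\in H_\mu$. The
opposite braiding gives $\alpha^-_\la$. Induction preserves sums, products
and conjugates \cite{LR,X1,BE1}. We need only the following well-known
consequence.

\begin{lemma}\label{alpha}
For a local extension, $\beta\mapsto\beta\iota$ is a bijection from the
irreducible subsectors of the $\alpha_\la$ onto those of the $\iota\la$.
In particular, $d(x)\ge d(\iota)$ for every irreducible $x\prec\iota\la$.
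\end{lemma}

\begin{proof}
Equation (\ref{loc}) reads $\psi\psi'=\alpha_\la(\psi')\psi$, so
$H_\la=\Hom(\id,\alpha_\la)$. By Frobenius reciprocity, the inclusion
$\Hom(\alpha_\la,\alpha_\mu)\subset\Hom(\iota\la,\iota\mu)$ is then an
equality. This gives the bijection, and
$d(\beta\iota)=d(\beta)d(\iota)\ge d(\iota)$.
\end{proof}

\subsection{Graphs of norm less than 2}
\label{graphs}

A finite connected graph of norm $2\cos(\pi/g)$, with loops and multiple
edges allowed, is an $A$-$D$-$E$ diagram with Coxeter number $g$ or, for
odd $g$, the tadpole $T_{(g-1)/2}$ (\cite[Section 1.4]{GHJ}, \cite{EK}).
Here $T_n$ is a path on $n$ vertices with a loop at one end. The Coxeter
numbers of $A_n,D_n,E_6,E_7,E_8$ are $n+1,2n-2,12,18,30$. So only $A_{g-1}$
and the tadpole occur for odd $g$, and only trees occur for even $g$.

Along a leg, starting at its free end, the Perron-Frobenius vector is
proportional to $\sin(\pi/g),\sin(2\pi/g),\dots$. Its minimum is therefore
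attained exactly at the ends of $A_n$, at the free end of $T_n$, and at the
ends of the longest legs of $D_n$ and $E_n$. Such a vertex is unique up to
a graph automorphism. We call it the {\it standard root}.

\section{Reduction to the Virasoro nets}
\label{vir}

This section follows \cite[Section 3]{KL}, where the identification with
the coset net is credited to Xu and Carpi. We prove the part that we need,
which does not include complete rationality.

Let $c=1-6/m(m+1)$ with $m\ge3$. By \cite{FQS,GKO}, the unitary modules
with central charge $c$ are the $L(c,h_{p,q})$, where
\begin{equation}\label{spin}
h_{p,q}=\frac{((m+1)p-mq)^2-1}{4m(m+1)},\qquad
1\le p\le m-1,\quad 1\le q\le m.
\end{equation}
The only coincidences are $h_{p,q}=h_{m-p,m+1-q}$.

\begin{proposition}\label{fusion}
Each $L(c,h_{p,q})$ defines an irreducible covariant sector $\la_{(p,q)}$
of $\Vir_c$ of finite dimension. The fusion rules are those of $SU(2)$ at
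level $m-2$ in the label $p-1$, times those of $SU(2)$ at level $m-1$ in
the label $q-1$.
\end{proposition}

\begin{proof}
Consider the diagonal inclusion
$SU(2)_{m-1}\subset SU(2)_{m-2}\times SU(2)_1$, and the multiplicity space
of the highest weight $q-1$ in the product of the highest weights $p-1$ and
$(p-q)\bmod 2$. Xu \cite[Section 4.3]{X2} proved that these spaces carry
irreducible covariant representations of the coset net, with finite
dimension and the stated fusion rules. By \cite{GKO}, the coset net
contains $\Vir_c$, and the space in question is $L(c,h_{p,q})$. In
particular, the vacuum space of the coset net is $L(c,0)$, in which
$\Omega$ is cyclic for $\Vir_c$. So the two nets coincide by {\bf C}.
\end{proof}

Fix an interval $I$ and put $N=\Vir_c(I)$. From now on, $\CC$ is the
category of finite direct sums of the $\la_{(p,q)}$, localized in $I$.

\begin{proposition}\label{reduce}
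The map $\B\mapsto\B(I)$ is a bijection from the isomorphism classes of
local conformal nets with central charge $c$ onto the local extensions
in $\CC$.
\end{proposition}

\begin{proof}
By {\bf A}, the Hilbert space of $\B$ is a direct sum of copies of the
$\la_{(p,q)}$. The vacuum sector occurs once, since $\Omega$ is unique. By
{\bf D}, these sectors remain irreducible and inequivalent on $N$. An
element of $N'\cap\B(I)$ therefore maps $\Omega$ to a multiple of $\Omega$,
and it is a scalar because $\Omega$ is separating. By {\bf C} and {\bf E},
all multiplicities are finite. Thus $\theta\in\CC$ and the index is finite.

By {\bf B}, an isomorphism of nets intertwines the Virasoro
representations, so it fixes $\Vir_c$. The claim now follows from {\bf F}
and the last part of {\bf A}.
\end{proof}

\section{Classification of local extensions of the Virasoro nets}
\label{ext}

The families $\{\la_{(j+1,1)}\}_j$ and $\{\la_{(1,j+1)}\}_j$ consist of
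self-conjugate sectors $\rho_0=\id,\rho_1,\dots,\rho_{g-2}$, with $g=m$ and
$g=m+1$ respectively. They satisfy
\begin{equation}\label{rec}
\rho_j\rho_1\simeq\rho_{j-1}\oplus\rho_{j+1},\qquad
d(\rho_j)=\frac{\sin((j+1)\pi/g)}{\sin(\pi/g)},
\end{equation}
where $\rho_{-1}=\rho_{g-1}=0$. Let $k$ be the even and $\ell$ the odd
member of $\{m,m+1\}$. We write $\s_j$ for the family with $g=k$ and
$\tau_i$ for the family with $g=\ell$, and put $\s=\s_1$, $\tau=\tau_1$.
The irreducible sectors of $\CC$ are the
$\s_j\tau_i\simeq\s_{k-2-j}\tau_{\ell-2-i}$. As $\ell$ is odd, each is
uniquely of the form $\s_j\tau_i$ with $i$ even. Let $\TT\subset\CC$ be the
category of direct sums of the $\s_j$.

Given an extension and $\rho\in\{\s,\tau\}$, we define the {\it fusion
graph} $\Gamma_\rho$. Its vertices are the irreducible subsectors of the
$\iota\rho^n$, its adjacency matrix is $\lan x\rho,y\ran$, and its root is
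$\iota$.

\begin{theorem}\label{class}
The map $M\mapsto\Gamma_\s$ is a bijection from the local extensions in
$\CC$ onto the diagrams of type $A_n$, $D_{2n}$, $E_6$, $E_8$ with Coxeter
number $k$. The dual canonical endomorphism is given by Table \ref{thetas}.
\end{theorem}

\begin{table}[htbp]
\begin{center}
\begin{tabular}{|c|c|l|c|}\hline
$\Gamma_\s$ & $k$ & $\theta$ & local \\ \hline
$A_{k-1}$ & $k$ & $\s_0$ & yes \\ \hline
$D_n$, $n\ge4$ & $2n-2$ & $\s_0\oplus\s_{2n-4}$ & for even $n$ \\ \hline
$E_6$ & 12 & $\s_0\oplus\s_6$ & yes \\ \hline
$E_7$ & 18 & $\s_0\oplus\s_8\oplus\s_{16}$ & no \\ \hline
$E_8$ & 30 & $\s_0\oplus\s_{10}\oplus\s_{18}\oplus\s_{28}$ & yes \\ \hline
\end{tabular}
\caption{The extensions in $\TT$ with standard root}
\label{thetas}
\end{center}
\end{table}

The proof occupies the next three subsections.

\subsection{The odd Coxeter number}

The graph $\Gamma_\rho$ is finite and connected, and $d$ is a positive
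eigenvector with eigenvalue $d(\rho)=2\cos(\pi/g)$. So it is one of the
graphs of Subsection \ref{graphs}. The eigenvalue is simple and the matrix
is integral, whence
\begin{equation}\label{field}
d(x)/d(\iota)\in\Q(\cos(\pi/g))\quad\text{for every vertex $x$ of }
\Gamma_\rho .
\end{equation}

\begin{lemma}\label{odd}
For a local extension in $\CC$, both fusion graphs have the standard root,
and $\theta\in\TT$.
\end{lemma}

\begin{proof}
The roots are standard by Lemma \ref{alpha}. Since $\ell$ is odd,
$\Gamma_\tau$ is a path or a tadpole, rooted at a free end. By (\ref{rec}),
the sequence $\iota\tau_0,\iota\tau_1,\dots$ runs through its vertices one
at a time, and on the tadpole it then runs back. So every $\iota\tau_i$ is
irreducible.

Suppose $\s_j\tau_i\prec\theta$ with $i$ even. Then
$\lan\iota\tau_i,\iota\s_j\ran\ne0$, so $\iota\tau_i$ is also a vertex of
$\Gamma_\s$. By (\ref{field}), $d(\tau_i)$ lies in the cyclotomic field of
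order $2k$. On the other hand,
\[
d(\tau_i)=\sum_{r=-i/2}^{i/2}\zeta^r,\qquad
\zeta=\exp(2\pi\sqrt{-1}/\ell),
\]
is an algebraic integer in the cyclotomic field of order $\ell$. As $2k$
and $\ell$ are coprime, $d(\tau_i)\in\Z$. The sum is therefore unchanged if
we replace $\zeta$ by its Galois conjugate $\eta=\zeta^{(\ell-1)/2}$.
Summing the geometric series gives
\[
d(\tau_i)\le\frac{2}{|1-\eta|}=\frac1{\cos(\pi/2\ell)}<2 .
\]
Hence $d(\tau_i)=1$, so $i$ is $0$ or $\ell-2$. Since $i$ is even, $i=0$.
\end{proof}

\subsection{Existence and uniqueness}

Put $\delta=d(\s)$ and choose $R\in\Hom(\id,\s^2)$ with
\begin{equation}\label{conj}
R^*R=\delta,\qquad (R^*\otimes1)(1\otimes R)=\kappa .
\end{equation}
Here $\kappa=1$ if $\s$ is real and $\kappa=-1$ if it is pseudo-real; we do
not need to know which. With $R$ as cup and $\kappa R^*$ as cap,
Temperley-Lieb diagrams with loop value $\kappa\delta$ define intertwiners
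between the powers of $\s$.

These diagrams span all such intertwiners. Indeed, Wenzl's recursion
\cite{W} decomposes each $\s^n$, by combinations of diagrams, into the
ranges of the Jones-Wenzl projections $f_0,\dots,f_{k-2}$. By induction
from (\ref{rec}), the range of $f_j$ is $\s_j$, and the $\s_j$ are
irreducible and mutually inequivalent.

\begin{lemma}\label{tree}
Let $\Gamma$ be an $A$-$D$-$E$ diagram with Coxeter number $k$ and standard
root. There is exactly one extension in $\TT$ whose rooted graph
$\Gamma_\s$ is $\Gamma$. Its dual canonical endomorphism is the one in
Table \ref{thetas}.
\end{lemma}

\begin{proof}
By {\bf G}, we must show that there is exactly one $\TT$-module
$C^*$-category with fusion graph $\Gamma$, up to an equivalence fixing the
vertex set $V$. Such a module is a unitary tensor functor
$\la\mapsto(\Hom(y,x\la))_{x,y\in V}$ from $\TT$ to the $V\times V$-graded
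Hilbert spaces. Since diagrams span, the functor is determined by the
images $X$ of $\s$ and $r$ of $R$.

Conversely, every solution $(X,r)$ of (\ref{conj}) defines such a functor.
To see this, let $D$ be a linear combination of diagrams. In either
category, positivity shows that $D$ vanishes if and only if the closure of
$D^*D$ does. This closure is a scalar computed from $\delta$ and $\kappa$
alone, so the same linear relations hold on both sides.

The graph prescribes $X$: it has an orthonormal basis $u_{xy}$ indexed by
the oriented edges. Writing $r=\sum r_{xy}\,u_{xy}\otimes u_{yx}$, we see
that (\ref{conj}) becomes
\begin{equation}\label{edges}
\sum_{y\sim x}|r_{xy}|^2=\delta,\qquad \overline{r_{xy}}\,r_{yx}=\kappa .
\end{equation}
Call the vertices even and odd alternately, and let $w$ be the
Perron-Frobenius vector. A solution is given by $r_{xy}=\sqrt{w_y/w_x}$ for
even $x$ and $r_{xy}=\kappa\sqrt{w_y/w_x}$ for odd $x$. In any solution, if
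$y$ is the neighbor of $x$ towards the root, then
\[
|r_{xy}|^2=\delta-\sum_{x'\sim x,\ x'\ne y}|r_{x'x}|^{-2}.
\]
This determines all absolute values, by induction from the leaves. Changing
the phases of the $u_{xy}$ for even $x$, we can make these $r_{xy}$
positive, and then $r_{yx}=\kappa/r_{xy}$. So the solution is unique up to
a unitary of $X$.

It remains to find $\lan\theta,\s_j\ran$, the coefficient of the root in
$v_j=[\iota\s_j]$. By (\ref{rec}), $v_{j+1}=\Gamma v_j-v_{j-1}$. On
$A_{k-1}$, the sequence $v_0,\dots,v_{k-2}$ runs from one end to the other.
On $D_n$, it reaches the sum of the two fork vertices at $j=n-2$ and
returns to the root at $j=2n-4$. On $E_n$, number the longest path
$0,1,\dots,n-2$ from the root, and let $s$ be the remaining vertex. With
juxtaposition denoting a sum of vertices, the sequences are
\[
\begin{array}{ll}
E_6:& 0,\ 1,\ 2,\ 3s,\ 24,\ 13,\ 02,\ 1s,\ 2,\ 3,\ 4;\\
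E_7:& 0,\ 1,\ 2,\ 3,\ 4s,\ 35,\ 24,\ 13,\ 02s,\ \dots;\\
E_8:& 0,\ 1,\ 2,\ 3,\ 4,\ 5s,\ 46,\ 35,\ 24,\ 13s,\ 024,\ 135,\ 246,\
35s,\ 44,\ \dots.
\end{array}
\]
The last two continue by $v_j=v_{k-2-j}$. This gives the stated $\theta$.
\end{proof}

\subsection{Locality}

The fusion rules also determine as much of the braiding as we need. The
following formula is standard in the Kauffman bracket calculus \cite{KaL}.

\begin{lemma}\label{eigen}
There is a primitive $k$-th root of unity $\omega$ such that
\[
\eps(\s_{2a},\s_{2a})\,t=(-1)^b\,\omega^{\,b(b+1)/2-a(a+1)}\,t,
\qquad t\in\Hom(\s_{2b},\s_{2a}^2).
\]
\end{lemma}

\begin{proof}
The space $\Hom(\s^2,\s^2)$ is spanned by $1$ and $e=\kappa RR^*$, so
$\eps(\s,\s)=z+z'e$ for some scalars $z,z'$. Naturality of the braiding
with respect to $R$ gives $zz'=1$ and $z^2+z^{-2}=-\kappa\delta$. Thus
crossings obey the Kauffman relation, and
$\omega=z^4=\exp(\pm2\pi\sqrt{-1}/k)$.

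Let $\Delta_n$ be the half twist braid on $n$ strands. A crossing acts on
the range of $f_n$ as $z$, so $\Delta_n$ acts there as $z^{n(n-1)/2}$. Up
to a scalar, $t=(f_{2a}\otimes f_{2a})Df_{2b}$, where the diagram $D$ has
$2a-b$ nested cups with $b$ through strands on either side. We have
\[
\Delta_{4a}=\eps(\s^{2a},\s^{2a})(\Delta_{2a}\otimes\Delta_{2a}),\qquad
\Delta_{4a}D=(-z^{-3})^{2a-b}D\Delta_{2b},
\]
the latter because turning $D$ over puts one curl in each cup. Since
$\Delta_{4a}$ commutes with $f_{2a}\otimes f_{2a}$, the eigenvalue is
\[
(-z^{-3})^{2a-b}\,z^{b(2b-1)-2a(2a-1)}=(-1)^b z^{2b(b+1)-4a(a+1)}.\qedhere
\]
\end{proof}

Now let $M$ be an extension from Lemma \ref{tree} of type $D$ or $E$. Let
$\rho=\s_{2a}$ be the first non-trivial summand of $\theta$, and let $\psi$
span $H_\rho$. For each summand $\s_{2b}$ of $\rho^2$, choose an isometry
$t_b\in\Hom(\s_{2b},\rho^2)$. By Frobenius reciprocity, $\psi^*t_0$ is a
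non-zero element of $H_\rho$, hence a non-zero multiple of $\psi$. Taking
adjoints, we obtain
\begin{equation}\label{star}
\psi^*\in\C\,t_0^*\psi,\qquad\text{and hence}\qquad t_0^*\psi^2\ne0 .
\end{equation}

\begin{lemma}\label{one}
The extension $M$ is local if and only if $\eps(\rho,\rho)\psi^2=\psi^2$.
\end{lemma}

\begin{proof}
The condition is a case of (\ref{loc}), so it is necessary. Assume that it
holds, and put $P=\sum_{n\ge0}N\psi^n$. This is a $*$-algebra by
(\ref{star}). For irreducible $\la$, the space $H_\la$ has dimension at
most one. Decomposing the $\rho^n$, we see that $P$ is the sum of those
$NH_\la$ for which $H_\la$ is spanned by some $t\psi^n$ with
$t\in\Hom(\rho^n,\la)$. In particular $P$ is weakly closed. It is thus an
intermediate subfactor, and its dual canonical endomorphism satisfies
$\id\oplus\rho\prec\theta_P\prec\theta$.

The unitary $\eps(\rho^n,\rho^{n'})$ is a product of elementary crossings
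$\rho^j(\eps(\rho,\rho))$. Each of these fixes $\psi^{n+n'}$, because
$\rho^j(\eps(\rho,\rho))\psi^j=\psi^j\eps(\rho,\rho)$. So (\ref{loc}) holds
for the pairs $\psi^n,\psi^{n'}$, and by naturality for the pairs
$t\psi^n,t'\psi^{n'}$. Hence $P$ is local.

By Lemmas \ref{odd} and \ref{tree}, $\theta_P$ appears in the third column
of Table \ref{thetas}, with the same $k$. The only such entry between
$\id\oplus\rho$ and $\theta$ is $\theta$ itself. Therefore $P=M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
By Lemmas \ref{odd} and \ref{tree}, we need only decide which of the
extensions in Lemma \ref{tree} are local. Type $A$ is $M=N$. For the other
types, write
\[
\psi^2=\sum_b t_b\,(t_b^*\psi^2),\qquad t_b^*\psi^2\in H_{\s_{2b}} .
\]
By Lemma \ref{one}, $M$ is local if and only if the eigenvalue in Lemma
\ref{eigen} is 1 for every non-zero term. A term can be non-zero only if
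$\s_{2b}$ occurs in both $\theta$ and $\rho^2$.

The term $b=0$ is non-zero by (\ref{star}). Its eigenvalue is 1 exactly
when $k$ divides $a(a+1)$. For $D_n$ we have $a=n-2$ and $k=2(n-1)$, so the
condition says that $n$ is even. For $E_6,E_7,E_8$ we have
$a(a+1)=12,20,30$ and $k=12,18,30$. Thus $D_{\rm odd}$ and $E_7$ are
excluded.

In the remaining cases the eigenvalue is $(-1)^b\omega^{b(b+1)/2}$. For
type $D$ there is no other term, since $\rho^2\simeq\id$. For $E_6$ the
only other possible term is $b=3$. For $E_8$ the possible terms are $b=5$
and $b=9$, since $\s_{28}$ does not occur in $\s_{10}^2$. The three
eigenvalues are
\[
-\omega^{6}\quad(k=12),\qquad -\omega^{15},\ -\omega^{45}\quad(k=30).
\]
They all equal 1, because $\omega^{k/2}=-1$.
\end{proof}

\section{Classification of conformal nets}

We can now prove the theorem of Kawahigashi and Longo
\cite[Theorem 5.1]{KL}. For $m=2$ we have $c=0$, so $U$ is trivial and the
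only net is $\B(I)=\C$. It is given the label $(A_1,A_2)$.

\begin{theorem}\label{main}
Up to isomorphism, there is exactly one irreducible local conformal net
with $c<1$ for each pair $(G,G')$ of diagrams of type $A_n$, $D_{2n}$,
$E_6$, $E_8$ with consecutive Coxeter numbers $m$, $m+1$, and there are no
others. This net has central charge $1-6/m(m+1)$, and its vacuum
representation restricts to $\Vir_c$ as in Table \ref{nets}. For $m\ge3$,
$G$ and $G'$ are the principal graphs of
$\alpha_{\la_{(2,1)}}(\B(I))\subset\B(I)$ and
$\alpha_{\la_{(1,2)}}(\B(I))\subset\B(I)$.
\end{theorem}

\begin{table}[htbp]
\begin{center}
\begin{tabular}{|c|c|l|}\hline
$m$ & $(G,G')$ & $\theta$ \\ \hline
$n+1$ & $(A_n,A_{n+1})$ & $\id$ \\ \hline
$4n+1$ & $(A_{4n},D_{2n+2})$ & $\id\oplus\la_{(1,4n+1)}$ \\ \hline
$4n+2$ & $(D_{2n+2},A_{4n+2})$ & $\id\oplus\la_{(4n+1,1)}$ \\ \hline
11 & $(A_{10},E_6)$ & $\id\oplus\la_{(1,7)}$ \\ \hline
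12 & $(E_6,A_{12})$ & $\id\oplus\la_{(7,1)}$ \\ \hline
29 & $(A_{28},E_8)$ &
$\id\oplus\la_{(1,11)}\oplus\la_{(1,19)}\oplus\la_{(1,29)}$ \\ \hline
30 & $(E_8,A_{30})$ &
$\id\oplus\la_{(11,1)}\oplus\la_{(19,1)}\oplus\la_{(29,1)}$ \\ \hline
\end{tabular}
\caption{The local conformal nets with $c<1$ (here $n\ge1$)}
\label{nets}
\end{center}
\end{table}

\begin{proof}
Let $m\ge3$. By Proposition \ref{reduce} and Theorem \ref{class}, the nets
correspond bijectively to the diagrams $\Gamma_\s$ of the stated types with
Coxeter number $k$. The only Dynkin diagram with Coxeter number $\ell$ is
$A_{\ell-1}$, so each $\Gamma_\s$ belongs to exactly one pair for this $m$.

By Lemma \ref{alpha}, $\Gamma_\rho$ is also the graph of multiplication by
$\alpha_\rho$ on the irreducible subsectors of its powers. The principal
graph of $\alpha_\rho(\B(I))\subset\B(I)$ is therefore a connected
component of the bipartite double of $\Gamma_\rho$. For $\rho=\s$ this is
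the tree $\Gamma_\s$. For $\rho=\tau$ it is $A_{\ell-1}$, whether
$\Gamma_\tau$ is a path or a tadpole.
\end{proof}

\section{Remarks on the modular invariants}
\label{rem}

In \cite{KL}, the pair $(G,G')$ also names the matrix
$Z_{\la\mu}=\lan\alpha^+_\la,\alpha^-_\mu\ran$, and four numbers of sectors
are listed with it. These data played no part above. We now compute them
from $\Gamma=\Gamma_\s$, which shows that the two labelings agree.

For a vertex $x$ of $\Gamma$, put $b_{xj}=\lan x,\iota\s_j\ran$. Since
$\theta\in\TT$, for even $i,i'$ we have
\[
\lan\iota\s_j\tau_i,\iota\s_{j'}\tau_{i'}\ran
=\delta_{ii'}\lan\iota\s_j,\iota\s_{j'}\ran .
\]
So the irreducible subsectors of the $\iota\la$ are the $x\tau_i$ with $i$
even, and these are distinct. By Lemma \ref{alpha}, they also label the
irreducible subsectors $\beta$ of the $\alpha^+_\la$.

Such a $\beta$ is {\it ambichiral} if it also occurs in some
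$\alpha^-_\mu$. This means that the corresponding module is local, or
equivalently that all components of $\bar\iota\beta\iota$ have the same
statistics phase \cite{KO}. The phase of $\la_{(p,q)}$ is
$\exp(2\pi\sqrt{-1}\,h_{p,q})$ \cite{GL}. Here
$\bar\iota\beta\iota=\bigoplus_j b_{xj}\s_j\tau_i$, and all $j$ that occur
have the same parity. By (\ref{spin}), the lowest weights of two components
differ by $\ell((j+1)^2-(j'+1)^2)/4k$ modulo $\Z$. Hence $\beta$ is
ambichiral exactly when the elements of $\{j+1\mid b_{xj}\ne0\}$ have the
same square modulo $4k$.

Let $\Gamma^0$ be the set of vertices $x$ with this property. The sequences
in the proof of Lemma \ref{tree} give the following sets for
$x\in\Gamma^0$, all with multiplicities one:
\[
\begin{array}{ll}
A_{k-1}:& \{q\}\ \text{for }1\le q<k;\\
D_{2n+2}:& \{q,k-q\}\ \text{for odd }q<k/2,\ \text{and }\{k/2\}\
\text{twice};\\
E_6:& \{1,7\},\ \{4,8\},\ \{5,11\};\\
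E_8:& \{1,11,19,29\},\ \{7,13,17,23\}.
\end{array}
\]
Lemma \ref{alpha}, applied to both braidings, now yields
\[
Z_{\s_j\tau_i,\,\s_{j'}\tau_{i'}}
=\delta_{ii'}\sum_{x\in\Gamma^0}b_{xj}b_{xj'} .
\]
This is the type I matrix with label $(G,G')$ in \cite[Table 1]{KL}.

The numbers of irreducible $N$-$M$ sectors and of $\alpha^+$-induced
sectors both equal $|\Gamma|(\ell-1)/2$, and the number of ambichiral
sectors is $|\Gamma^0|(\ell-1)/2$. Finally, the fusion rules and the phases
determine the $S$-matrix \cite{R}. It is therefore the usual invertible one
of the minimal model, and \cite[Corollary 6.10]{BEK} shows that there are
$\sum Z_{\la\mu}^2$ irreducible $M$-$M$ sectors. In the four cases above,
this is $(\ell-1)/2$ times $k-1$, $4n+4$, $12$ and $32$. These are the
entries of \cite[Table 3]{KL}.

\end{document}
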